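\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\bt}{\mathbf t}
\newcommand{\rH}{\widetilde H}
\DeclareMathOperator{\Rex}{Rex}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Leading words and the homology of the NCP lattice]{Leading words and the homology of the noncrossing partition lattice}
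\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{noncrossing partition lattice, Whitney homology, Hurwitz action, Milnor fibre}
\subjclass[2020]{20F55, 05E45, 06A07}

\begin{abstract}
Let $\cL$ be the noncrossing partition lattice of a finite Coxeter group. Zhang constructed a graded algebra $\cB$ with an acyclic differential, which describes the top homology of the intervals and truncations of $\cL$. We give a short proof of his theorem. One lemma on the lexicographically greatest term of a cycle yields the integral bases and the acyclicity together, and the M\"obius function is computed as a consequence. Beyond elementary facts, the proof uses only Carter's lemma and Steinberg's list of the positive roots.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite Coxeter group of rank $n$ with set of reflections $T$, and let $\ell(w)$ be the least number of reflections with product $w$. Write $u\le v$ when $\ell(u)+\ell(u^{-1}v)=\ell(v)$. The elements below a Coxeter element $\gamma$ form the noncrossing partition (NCP) lattice $\cL=[e,\gamma]$ \cite{Bes03,BW08}. We are concerned with the top integral homology of its open intervals $(e,w)$ and of its truncations $\cL_{[k]}=\{w\in\cL\mid 1\le\ell(w)\le k\}$. These groups enter the computation of the homology of Milnor fibres by Brady, Falk and Watt \cite{BFW18}.

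Bases for the top homology of $\cL$ were found by Zoque in type $A$ \cite{Zoq06} and by Kenny in general \cite{Ken08}. Zhang \cite{Zha22} attached to every reduced reflection factorisation $\bt$ of an element of $\cL$ an alternating sum $\beta_{\bt}$ of Hurwitz translates of $\bt$. His main theorem \cite[Theorem 5.15]{Zha22} says that these sums span a graded algebra $\cB$, that the decreasing factorisations index a basis, and that $\cB$ is an acyclic complex which describes all the homology groups above. Lehrer and Zhang \cite{LZ22} used this basis to obtain a presentation of $\cB$. Over a field, Josuat-Verg\`es and Nadeau \cite{JVN21} arrived at the same algebra as the Koszul dual of the dual braid monoid algebra. They found its basis from a resolution whose exactness rests on the topology of the positive cluster complex.

The proof in \cite{Zha22} proceeds by comparing ranks. These are first computed from EL-shellability \cite{ABW07}, the Cohen--Macaulay property, the rank selection theorem and two formulae for the M\"obius function. Linear independence then gives subgroups of finite index, and a divisibility argument, needed four times, shows that the index is $1$. The product is obtained from an associative braided shuffle algebra.

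The purpose of this paper is to prove the whole theorem, restated as Theorem \ref{thm:main}, without knowing any rank in advance. We look at the lexicographically greatest term of an arbitrary cycle. Each face of this term has to cancel against a smaller term, and this forces a descent at the corresponding position (Lemma \ref{lem:key}). At an inner position we learn that the factorisation decreases there. At the last position we learn that it can be prolonged by a smaller reflection. In either situation a multiple of one of Zhang's cycles removes the greatest term. This gives both basis theorems and the acyclicity directly over $\Z$, and the M\"obius function follows on taking Euler characteristics. None of the results on posets listed above is assumed, nor is the lattice property. The one fact needed about the order on $T$ is proved in Section \ref{sec:pre}.

Several ingredients have earlier sources. The cycles, their leading terms and the shuffle formula for the product are Zhang's. We write his cycles as sums over Boolean lattices, in the manner of Bj\"orner \cite{Bjo82} and Orlik and Solomon \cite{OS80} for geometric lattices; for Boolean sublattices of $\cL$ see \cite{Hel19}. Inspecting the last facet of a cycle is a familiar device in the theory of shellings (compare \cite{BjW96}). Lemma \ref{lem:least} is a shortened form of the argument of Athanasiadis, Brady and Watt \cite{ABW07}. Our contribution is the single reduction, applied to inner and last faces alike, which replaces the rank comparisons.

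Section \ref{sec:pre} contains the preliminaries, and Section \ref{sec:cyc} a closed formula for the cycles. The bases are obtained in Section \ref{sec:bases}, and the main theorem in Section \ref{sec:mult}. In Section \ref{sec:app}, which is not needed for the main theorem, we recover Zhang's four chain complexes for the Milnor fibres, the hyperplane complement and the Artin group.

\section{Preliminaries}\label{sec:pre}

All homology is integral. The group $W$ acts on $V=\mathbb R^n$ with roots of unit length, and $\rho(t)$ is the positive root of $t\in T$. We put $t^u=u^{-1}tu$ and $\cL_k=\{w\in\cL\mid\ell(w)=k\}$.

\subsection{Words and chains}\label{sec:words}
A \emph{word} for $w\in\cL_k$ is a sequence $\bt=(t_1,\dots,t_k)$ of reflections with product $w$. Thus words are always reduced, and their products always lie in $\cL$. The set of words for $w$ is $\Rex_T(w)$, with $\Rex_T(e)=\{\emptyset\}$. We identify $\bt$ with the chain
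\[
w_1<\dots<w_k,\qquad w_i=t_1\cdots t_i,
\]
and put $w_0=e$. The \emph{Hurwitz move} $\sigma_i$, $1\le i<k$, replaces $(t_i,t_{i+1})$ by $(t_{i+1},t_i^{t_{i+1}})$. On the chain it alters only $w_i$, which becomes $w_{i-1}w_i^{-1}w_{i+1}$. These moves bring any subsequence of $\bt$ unchanged to the front. Hence a subsequence of a word for $w$ is a word for an element $\le w$, and the letters of a word are distinct. Likewise $u\le u'\le v$ implies $u^{-1}u'\le u^{-1}v\le v$.

Carter's lemma (\cite[Lemma 2]{Car72}, \cite[Lemma 1.2.1]{Bes03}) states that $\ell(w)=\dim\im(w-1)$, and that a reflection $r$ satisfies $r\le w$ if and only if $\rho(r)\in\im(w-1)$. So the roots of the letters of a word for $w$ are a basis of $\im(w-1)$. As $\gamma-1$ is invertible, $\ell(\gamma)=n$ and $T\subseteq\cL$.

\subsection{The order on reflections}
We take the same $\gamma$ and the same order as \cite{Zha22}. Suppose that $W$ is irreducible, with Coxeter number $h$. Number the simple roots $\alpha_1,\dots,\alpha_n$ so that an initial segment and its complement each consist of pairwise orthogonal roots. Let $s_i$ be the reflection in $\alpha_i$, read the indices modulo $n$, and set $\gamma=s_1\cdots s_n$. Steinberg \cite{Ste59} proved that
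\[
\rho_k=s_1\cdots s_{k-1}(\alpha_k),\qquad 1\le k\le nh/2,
\]
lists each positive root once. This list defines a total order $\prec$ on $T$. For reducible $W$, take the product of these Coxeter elements and any total order which restricts to the given one on each component.

\begin{lemma}\label{lem:nu}
For each $t\in T$ there is $\nu_t\in V$ such that, for $r\in T$,
\[
(\nu_t,\rho(t))=1,\qquad (\nu_t,\rho(r))\le0\ \text{ if } r\prec t,\qquad (\nu_t,\rho(r))=0\ \text{ if } r\le t\gamma .
\]
\end{lemma}

\begin{proof}
Choosing $\nu_t$ in the span of the component of $t$, we may assume $W$ irreducible. Let $\rho(t)=\rho_k$ and $g=s_1\cdots s_{k-1}$, so that $t=gs_kg^{-1}$. Let $\omega$ satisfy $(\omega,\alpha_k)=1$ and be orthogonal to the other simple roots, and put $\nu_t=g\omega$. Then $(\nu_t,\rho_k)=1$. Since the $\rho_j$ are positive, $s_1\cdots s_{k-1}$ is a reduced expression in the simple reflections. Hence for $j<k$ the root $g^{-1}\rho_j=-s_{k-1}\cdots s_{j+1}(\alpha_j)$ is negative, and $(\nu_t,\rho_j)\le0$. Finally,
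\[
\gamma\nu_t=g\,s_ks_{k+1}\cdots s_{k+n-1}\,\omega=gs_k\omega=t\nu_t .
\]
So $\nu_t$ is fixed by $t\gamma$, and is therefore orthogonal to $\im(t\gamma-1)$.
\end{proof}

For $e\ne v\in\cL$, let $\tau(v)$ be the $\prec$-least reflection $\le v$. Increasing and decreasing words are understood with respect to $\prec$.

\begin{lemma}\label{lem:least}
Let $e\ne v\in\cL$.
\begin{enumerate}
\item There is an increasing word for $v$, and any such word begins with $\tau(v)$.
\item If $t\le v$ is a reflection other than $\tau(v)$, then $tv\ne e$ and $\tau(tv)\prec t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $\ell(v)$, the element $\tau(v)v$ has an increasing word (possibly empty). Prefixing $\tau(v)$ gives one for $v$.

Now let $(t_1,\dots,t_k)$ be any increasing word for $v$. Extending it to a word for $\gamma$ and moving $t_i$ to the front shows that $t_j\le t_i\gamma$ for $j>i$. Let $r=\tau(v)$ and write $\rho(r)=\sum_jc_j\rho(t_j)$. All these roots are positive, so there is a least $i$ with $c_i>0$. By Lemma \ref{lem:nu},
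\[
(\nu_{t_i},\rho(r))=c_i+\sum_{j<i}c_j\,(\nu_{t_i},\rho(t_j))\ge c_i>0 .
\]
The same lemma now gives $r\succeq t_i\succeq t_1$, whence $r=t_1$. This proves (1).

If $tv=e$ or $t\prec\tau(tv)$, then $t$ followed by an increasing word for $tv$ is an increasing word for $v$, so $t=\tau(v)$ by (1). Also $\tau(tv)\ne t$, because the letters of a word are distinct. This proves (2).
\end{proof}

\begin{remark}
Part (1) is the EL-labelling property of \cite[Theorem 4.2]{ABW07}. The $\nu_t$ are the vectors $\mu(\rho)$ of Brady and Watt \cite{BW08}, and the triangular computation follows the one in \cite{ABW07}.
\end{remark}

\section{A closed formula for the homology cycles}\label{sec:cyc}

\subsection{Top cycles}
Let $C_w$ be the free abelian group on $\Rex_T(w)$. For $v\in\cL$ and $k\ge0$, let $C_k^v$ be the direct sum of the $C_w$ with $w\in\cL_k$ and $w\le v$. Let $\partial_i$ be the linear map which deletes the $i$-th element of a chain. On words of length $k\ge1$ we write $d=d_k=\partial_k$; this map drops the last letter. We put $d_0=0$. Define
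\begin{align*}
Z_w&=\{x\in C_w\mid \partial_ix=0\text{ for }1\le i<\ell(w)\},\\
K_k^v&=\{x\in C_k^v\mid \partial_ix=0\text{ for }1\le i\le k\}.
\end{align*}

The words of length $k$ are the maximal chains of $\cL_{[k]}$. For $w\in\cL_k$ with $k\ge1$, the map $d$ is a bijection from $\Rex_T(w)$ to the maximal chains of $(e,w)$. In the simplicial boundary $\sum_i(-1)^{i-1}\partial_i$ of a combination of maximal chains, the $i$-th summand involves only chains which miss rank $i$. So the boundary vanishes exactly when every summand does. Since top homology is the group of top cycles, we obtain
\begin{equation}\label{eq:hom}
d\colon Z_w\xrightarrow{\ \sim\ }\rH_{k-2}(e,w),\qquad\qquad K_k^\gamma=\rH_{k-1}(\cL_{[k]})\quad(0\le k<n),
\end{equation}
with the usual convention $\rH_{-1}(\emptyset)=\Z$.

\subsection{Hurwitz sums}
For $\pi\in\Sym_k$, let $\underline\pi$ be the braid obtained from a reduced expression of $\pi$ by replacing each $(i,i+1)$ with $\sigma_i$. Following \cite{Zha22}, for a word $\bt$ of length $k$ we set
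\[
\beta_{\bt}=\sum_{\pi\in\Sym_k}\sgn(\pi)\,\underline\pi.\bt,\qquad z_{\bt}=d(\beta_{\bt}).
\]
Let $\cB_w\subseteq C_w$ be the span of the $\beta_{\bt}$ with $\bt\in\Rex_T(w)$. Put $\cB_k=\bigoplus_{w\in\cL_k}\cB_w$ and $\cB=\bigoplus_k\cB_k$.

For $A\subseteq\{1,\dots,k\}$, let $t_A$ be the product of the $t_i$, $i\in A$, in the order in which they occur in $\bt$. For a permutation $a=(a_1,\dots,a_k)$, put $A_j=\{a_1,\dots,a_j\}$.

\begin{lemma}\label{lem:bool}
If $a=\pi^{-1}$, then $\underline\pi.\bt$ is the chain $t_{A_1}<\dots<t_{A_k}$. Consequently
\begin{equation}\label{eq:bool}
\beta_{\bt}=\sum_{a\in\Sym_k}\sgn(a)\,(t_{A_1}<\dots<t_{A_k}).
\end{equation}
\end{lemma}

\begin{proof}
The claim is clear for the identity. Suppose that it holds for $\pi$, and that $(i,i+1)\pi$ is longer than $\pi$. This means that $p=a_i$ is less than $q=a_{i+1}$. The new permutation lifts to $\sigma_i\underline\pi$, and its inverse is $a$ with $p$ and $q$ interchanged. Write
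\[
t_{A_{i-1}}=u_1u_2u_3,\qquad t_{A_i}=u_1t_pu_2u_3,\qquad t_{A_{i+1}}=u_1t_pu_2t_qu_3 .
\]
Then $\sigma_i$ replaces $t_{A_i}$ by $t_{A_{i-1}}t_{A_i}^{-1}t_{A_{i+1}}=u_1u_2t_qu_3=t_{A_{i-1}\cup\{q\}}$, as required.
\end{proof}

Order the words of a given length lexicographically by $\prec$. The \emph{leading word} of a nonzero $x\in C_k^v$ is the greatest word occurring in $x$. Let $\bt(\hat i)$ be $\bt$ with its $i$-th letter removed.

\begin{corollary}\label{cor:cyc}
Let $\bt$ be a word for $w\in\cL_k$, where $k\ge1$ and $w\le v\in\cL$.
\begin{enumerate}
\item $\beta_{\bt}\in Z_w$ and $z_{\bt}\in K_{k-1}^v$.
\item $z_{\bt}=\sum_{i=1}^k(-1)^{k-i}\beta_{\bt(\hat i)}$.
\item If $\bt$ is decreasing, then $\beta_{\bt}$ and $z_{\bt}$ have leading words $\bt$ and $\bt(\hat k)$, each with coefficient $1$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $i<k$, interchanging $a_i$ and $a_{i+1}$ in \eqref{eq:bool} reverses the sign and changes only $A_i$. So $\partial_i$ kills both $\beta_{\bt}$ and $z_{\bt}$, which is (1). For (2), collect the terms with $a_k=i$. For (3), let $a$ differ from the identity, and let $j$ be least with $a_j\ne j$. Then $j<k$ and $a_j>j$. The corresponding word begins with $(t_1,\dots,t_{j-1},t_{a_j})$, and $t_{a_j}\prec t_j$.
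\end{proof}

\section{Bases for intervals and truncations}\label{sec:bases}

The following lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Let $0\ne x\in C_k^v$ have leading word $\bt$, with chain $w_1<\dots<w_k$, and put $w_{k+1}=v$. If $1\le i\le k$ and $\partial_ix=0$, then
\[
w_i\ne w_{i+1}\qquad\text{and}\qquad\tau(w_i^{-1}w_{i+1})\prec t_i .
\]
\end{lemma}

\begin{proof}
The face $\partial_i\bt$ must cancel, so $x$ contains a second word $\bt'$ whose chain differs from that of $\bt$ only in rank $i$. The two words first differ in the $i$-th letter, so $t_i'\prec t_i$. Both letters lie below $u=w_{i-1}^{-1}w_{i+1}$, and hence $t_i\ne\tau(u)$. Apply Lemma \ref{lem:least}(2), noting that $t_iu=w_i^{-1}w_{i+1}$.
\end{proof}

For $i<k$ the conclusion is simply $t_{i+1}\prec t_i$. Let $\cD_w$ be the set of decreasing words for $w$. Let $\cD_{[k]}^v$ be the set of decreasing words $(t_1,\dots,t_{k+1})$ such that $w_k<v$ and $t_{k+1}=\tau(w_k^{-1}v)$. By Lemma \ref{lem:least}(1), $\cD_{[k]}^\gamma$ consists of the decreasing words of length $k+1$ which extend to a word for $\gamma$ with $t_{k+1}\prec\dots\prec t_n$. This is the set $\cD_{[k]}$ of \cite{Zha22}.

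\begin{theorem}\label{thm:bases}
Let $v,w\in\cL$ with $v\ne e$, and let $k\ge0$.
\begin{enumerate}
\item The $\beta_{\bt}$ with $\bt\in\cD_w$ are a $\Z$-basis of $Z_w$. In particular $\cB_w=Z_w$.
\item The $z_{\bt}$ with $\bt\in\cD_{[k]}^v$ are a $\Z$-basis of $K_k^v$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is trivial for $w=e$, so assume $w\ne e$. By Corollary \ref{cor:cyc}, in each part the proposed elements lie in the stated group and have leading coefficient $1$. Their leading words are distinct; in (2) this is because the last letter of $\bt\in\cD_{[k]}^v$ is determined by the others. Hence they are linearly independent.

Let $x\ne0$ belong to the group in question, with leading word $\bt$. Lemma \ref{lem:key} at the inner positions shows that $\bt$ is decreasing. In (1), $x$ therefore has the same leading word as the proposed element $\beta_{\bt}$. In (2), the lemma at $i=k$ shows in addition that appending $\tau(w_k^{-1}v)$ to $\bt$ gives a word $\bt^+\in\cD_{[k]}^v$; for $k=0$ this holds because $v\ne e$. Then $x$ has the same leading word as $z_{\bt^+}$.

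In both cases, subtracting an integer multiple of a proposed element from $x$ leaves either zero or an element with a smaller leading word. There are finitely many words, so the proposed elements span.
\end{proof}

In view of \eqref{eq:hom}, the $z_{\bt}$ with $\bt\in\cD_w$ are a basis of $\rH_{\ell(w)-2}(e,w)$ for $w\ne e$, and those with $\bt\in\cD_{[k]}$ are a basis of $\rH_{k-1}(\cL_{[k]})$. These are Theorems 4.5 and 4.8 of \cite{Zha22}.

\begin{example}(Dihedral group)
In type $I_2(m)$, with reflections $r_1\prec\dots\prec r_m$, the words for $\gamma$ are $\bt_1=(r_1,r_m)$ and the decreasing words $\bt_i=(r_i,r_{i-1})$, $2\le i\le m$. We have $\beta_{\bt_i}=\bt_i-\bt_{i-1}$, with indices modulo $m$. Starting from $\beta_{\bt_1}=\bt_1-\bt_m$, the reduction above removes $\bt_m,\dots,\bt_2$ in turn and gives $\beta_{\bt_1}=-\beta_{\bt_m}-\dots-\beta_{\bt_2}$.
\end{example}

\section{The algebra structure and the main theorem}\label{sec:mult}

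\subsection{The product}
We write $(\bt,\bt')$ for concatenation, extended bilinearly.

\begin{proposition}\label{prop:alg}
There is a unique bilinear product on $\cB$ with $\beta_{\bt}\beta_{\bt'}=\beta_{(\bt,\bt')}$ if $(\bt,\bt')$ is a word, and $\beta_{\bt}\beta_{\bt'}=0$ otherwise. It makes $\cB$ a graded associative algebra generated by the $\beta_t$, $t\in T$.
\end{proposition}

\begin{proof}
It suffices to define the product on each $\cB_u\times\cB_w$, say with $u\in\cL_p$ and $w\in\cL_q$. The concatenation of words $\bt$ for $u$ and $\bt'$ for $w$ is a word exactly when $uw\in\cL_{p+q}$. If this fails, take the zero product. Otherwise put
\[
xy=\sum_\eta\sgn(\eta)\,\underline\eta.(x,y)\qquad(x\in\cB_u,\ y\in\cB_w),
\]
where $\eta$ runs over the shortest representatives of the left cosets of $\Sym_p\times\Sym_q$ in $\Sym_{p+q}$. Each permutation is uniquely $\eta\pi_1\pi_2$ with $(\pi_1,\pi_2)\in\Sym_p\times\Sym_q$. The lengths add, so its lift is $\underline\eta\,\underline\pi_1\underline\pi_2$. Summing gives $\beta_{\bt}\beta_{\bt'}=\beta_{(\bt,\bt')}\in\cB_{uw}$.

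Subsequences of words are words. So both bracketings of $\beta_{\bt}\beta_{\bt'}\beta_{\bt''}$ equal $\beta_{(\bt,\bt',\bt'')}$ if this concatenation is a word, and both vanish otherwise. The unit is $\beta_\emptyset$, and $\beta_{\bt}=\beta_{t_1}\cdots\beta_{t_k}$.
\end{proof}

\subsection{Acyclicity}
Let $\cB_k^v=\cB_k\cap C_k^v$. By Corollary \ref{cor:cyc}(2), $d$ maps $\cB_{k+1}^v$ to $\cB_k^v$.

\begin{proposition}\label{prop:exact}
For $e\ne v\in\cL$ and $k\ge0$ we have
\[
\Ker(d|_{\cB_k^v})=K_k^v=d(\cB_{k+1}^v).
\]
Moreover $\rank\cB_w=(-1)^{\ell(w)}\mu(w)$ for all $w\in\cL$, where $\mu(w)=\mu(e,w)$ is the M\"obius function.
\end{proposition}

\begin{proof}
The maps $\partial_i$ with $i<k$ retain the top element of a chain. So Theorem \ref{thm:bases}(1) shows that $\cB_k^v$ is their common kernel on $C_k^v$, which gives the first equality. The second follows from Corollary \ref{cor:cyc}(1) and Theorem \ref{thm:bases}(2).

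Thus $(\cB_*^v,d)$ is an exact complex, and $\sum_{w\le v}(-1)^{\ell(w)}\rank\cB_w=0$ for every $v\ne e$. Together with $\rank\cB_e=1$, this is the recursion which defines $\mu$.
\end{proof}

We can now assemble Zhang's theorem \cite[Theorem 5.15]{Zha22}.

\begin{theorem}\label{thm:main}
Let $W$ be any finite Coxeter group.
\begin{enumerate}
\item The group $\cB=\bigoplus_{k=0}^n\cB_k$ is free abelian of finite rank. It is a graded associative $\Z$-algebra generated by the elements $\beta_t$, $t\in T$, of degree $1$. For $\bt\in\Rex_T(u)$ and $\bt'\in\Rex_T(w)$,
\[
\beta_{\bt}\beta_{\bt'}=
\begin{cases}
\beta_{(\bt,\bt')}&\text{if $uw\le\gamma$ and $\ell(uw)=\ell(u)+\ell(w)$,}\\
0&\text{otherwise.}
\end{cases}
\]
\item For $1\le k\le n$, the rule $d_k(\beta_{\bt})=\sum_{i=1}^k(-1)^{k-i}\beta_{\bt(\hat i)}$ defines a surjection $\cB_k\to\rH_{k-2}(\cL_{[k-1]})$. The complex $(\cB_k,d_k)$ is acyclic, and
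\[
\cB_k\cong
\begin{cases}
\rH_{k-2}(\cL_{[k-1]})\oplus\rH_{k-1}(\cL_{[k]})&\text{if }1\le k\le n-1,\\
\rH_{n-2}(\cL_{[n-1]})&\text{if }k=n.
\end{cases}
\]
\item For $w\in\cL_k$ with $k\ge1$, the map $d_k$ restricts to an isomorphism $\cB_w\cong\rH_{k-2}(e,w)$.
\item For $w\in\cL$, the $\beta_{\bt}$ with $\bt\in\cD_w$ are a $\Z$-basis of $\cB_w$.
\item We have $\sum_{k=0}^n\rank(\cB_k)\,q^k=\sum_{w\in\cL}\mu(w)(-q)^{\ell(w)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Proposition \ref{prop:alg}, the group $\cB$ being a subgroup of $\bigoplus_wC_w$. Parts (3) and (4) follow from Theorem \ref{thm:bases}(1) and \eqref{eq:hom}, and part (5) from Proposition \ref{prop:exact}.

The formula in (2) is Corollary \ref{cor:cyc}(2). Proposition \ref{prop:exact} with $v=\gamma$ gives the acyclicity, and the exact sequences
\[
0\to K_k^\gamma\to\cB_k\xrightarrow{\,d_k\,}K_{k-1}^\gamma\to0\qquad(1\le k\le n),
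\]
in which $K_n^\gamma=d(\cB_{n+1})=0$. These split because $K_{k-1}^\gamma$ is free, and \eqref{eq:hom} identifies their terms.
\end{proof}

\section{Application to the Milnor fibre and the hyperplane complement}\label{sec:app}

For completeness we derive the four complexes of \cite[Sections 6 and 7]{Zha22}. The filtrations are those of \cite{BFW18,Zha22}. In this section only, we also use the vanishing of the reduced homology of $(e,w)$ and of $\cL_{[k]}$ below the top dimension (\cite[Theorem 4.2]{ABW07}, \cite[Theorem 2.3]{Bjo80}, \cite[Theorem 6.4]{Bac80}).

Let $M$ be the complement of the complexified reflecting hyperplanes. Let $Q$ be the square of the product of their linear forms, and put $F_Q=Q^{-1}(1)$. Then $F_P=F_Q/W$ is the Milnor fibre of the discriminant.

Let $\Lambda$ be the right $W$-module $\Z W$ or $\Z$. For $\lambda\in\Lambda$ and an arbitrary chain $c=(w_1<\dots<w_k)$ in $\cL\setminus\{e\}$, put
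\[
\delta(\lambda\otimes c)=\lambda w_1\otimes(w_1^{-1}w_2<\dots<w_1^{-1}w_k),
\]
with $\delta=0$ if $k=0$. Let $\mathcal M(\Lambda)$ be the complex spanned in degree $k$ by these $\lambda\otimes c$, with boundary $\delta+\sum_{i=1}^k(-1)^i\partial_i$. Let $\mathcal F(\Lambda)$ be spanned by copies $(m,\lambda\otimes c)$ indexed by the integers $0\le m<n-\ell(w_k)$. Its boundary is given by the same formula, except that $\delta$ also adds $\ell(w_1)$ to $m$. These are the cellular complexes of the models of Brady, Falk and Watt \cite{BFW18}: the complexes $\mathcal M(\Z W)$, $\mathcal M(\Z)$, $\mathcal F(\Z W)$ and $\mathcal F(\Z)$ compute the homology of $M$, $M/W$, $F_Q$ and $F_P$, respectively.

For a word $\bt$ of length $k$, write $\bt[i]=(t_1^{t_i},\dots,t_{i-1}^{t_i},t_{i+1},\dots,t_k)$.

\begin{theorem}
The complexes $\mathcal M(\Lambda)$ and $\mathcal F(\Lambda)$ have the same homology as
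\[
\bigl(\Lambda\otimes\cB_k,\ \delta+(-1)^kd\bigr)_{0\le k\le n}\qquad\text{and}\qquad\bigl(\Lambda\otimes d(\cB_{k+1}),\ \delta\bigr)_{0\le k<n},
\]
respectively. In positive degrees,
\[
\delta(\lambda\otimes\beta_{\bt})=\sum_i(-1)^{i-1}\lambda t_i\otimes\beta_{\bt[i]},\qquad
\delta(\lambda\otimes z_{\bt})=\sum_i(-1)^{i-1}\lambda t_i\otimes z_{\bt[i]}.
\]
\end{theorem}

\begin{proof}
If $i\in A$, then $t_it_A$ is the subproduct of $\bt[i]$ corresponding to $A\setminus\{i\}$. Collecting the terms of \eqref{eq:bool} with $a_1=i$ therefore gives both formulae for $\delta$. With Corollary \ref{cor:cyc}, they show that the two smaller complexes are subcomplexes of $\mathcal M(\Lambda)$ and $\mathcal F(\Lambda)$, where in the second case degree $k$ is placed at $m=n-1-k$.

Filter $\mathcal M(\Lambda)$ by $\ell(w_k)$ and $\mathcal F(\Lambda)$ by $n-1-m$. In both cases the $0$-th graded piece is $\Lambda$ in degree $0$. For $p\ge1$, up to shift and sign, the $p$-th graded piece is $\Lambda$ tensored with the augmented chain complex of $\cL_{[p]}$ in the second case, and with the sum of those of the intervals $(e,w)$, $w\in\cL_p$, in the first. Its homology lies in degree $p$. By Theorem \ref{thm:main}, it is exactly the degree $p$ term of the subcomplex. Each inclusion thus induces an isomorphism on the homology of every graded piece. The filtrations are finite, so it induces an isomorphism on homology.
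\end{proof}

\end{document}
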